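# Sharp growth of the logarithmic coefficients of close-to-convex and Bazilevič functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest $n$-th logarithmic coefficient of a close-to-convex function is known to be of order $(\log n)/n$, but the leading constant, and even its existence, have remained open. We prove that it exists and equals $\frac2\pi\max_B(1-B/\pi)\sin B=0.368749\ldots$. The corresponding sharp constant is obtained for Bazilevič functions of every type $\alpha\in(0,1]$, and it is attained as an upper limit by a single function. The proof splits a thin boundary layer into a smooth and a rough regime, estimates the coefficient with a different weight in each, and transports both estimates to one circle, where a length–area inequality applies.

## 1. Introduction

### 1.1. Logarithmic coefficients

Let $\mathcal S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ in the unit disk $\mathbb D$. The logarithmic coefficients $\gamma_n=\gamma_n(f)$ are defined by
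$$\frac{zf'(z)}{f(z)}=1+2\sum_{n\ge1}n\gamma_nz^n. \tag{1.1}$$
The Koebe function $k(z)=z/(1-z)^2$ has $\gamma_n=1/n$. De Branges [4] obtained the Bieberbach conjecture by showing that $|\gamma_n|\le 1/n$ holds in an averaged sense, as Milin had predicted. For individual coefficients this bound fails in $\mathcal S$, even in order of magnitude [6, Ch. 8]. It does hold for starlike functions, for which (1.1) has positive real part.

Between these two classes lies Kaplan's class $\mathcal K$ of *close-to-convex* functions [9]. They are defined by $\operatorname{Re}(e^{i\psi}zf'/g)>0$ for some starlike $g\in\mathcal S$ and some $|\psi|<\pi/2$. We write $\mathcal K_0$ for the subclass where one may take $\psi=0$.

The bound $|\gamma_n|\le1/n$ was asserted for close-to-convex functions in Ref. [7], and disproved for every $n\ge2$ by Girela [8]. Ye [11] proved that $\gamma_n=O((\log n)/n)$, and Thomas [10] pointed out that the true order was unknown. Allu [2] recently found this order, by showing that $M_n=\sup_{\mathcal K_0}|\gamma_n|$ satisfies
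$$0.368749\ldots\le\liminf_{n\to\infty}\frac{nM_n}{\log n}\le\limsup_{n\to\infty}\frac{nM_n}{\log n}\le0.467291\ldots. \tag{1.2}$$
The existence and value of the limit are left open there. The examples of Ref. [2] depend on $n$, so they also leave open whether a single function can show this growth.

We treat these questions in a one-parameter family of classes. For $\alpha>0$, let $\mathcal B_\alpha$ be the class of *Bazilevič functions of type $\alpha$* [3], i.e., of those $f\in\mathcal S$ for which
$$\operatorname{Re}\left[e^{i\psi}\,\frac{zf'(z)}{f(z)}\left(\frac{f(z)}{g(z)}\right)^{\alpha}\right]>0,\qquad z\in\mathbb D, \tag{1.3}$$
with $g$ and $\psi$ as above, the power being $1$ at the origin. Thus $\mathcal B_1=\mathcal K$. Upper bounds of order $(\log n)/n$ for Bazilevič functions were given by Deng [5].

### 1.2. Main results

Define
$$C_\alpha:=\frac2\pi\max_{0\le B\le\pi}\Big(1-\frac{B}{\pi\alpha}\Big)\sin B. \tag{1.4}$$
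The number $C_1$ is the left-hand constant in Eq. (1.2).

**Theorem 1.1.** *For close-to-convex functions,*
$$\lim_{n\to\infty}\frac n{\log n}\,\sup_{f\in\mathcal K}|\gamma_n(f)|=C_1=0.368749\ldots,$$
*and the same holds with $\mathcal K_0$ in place of $\mathcal K$.*

This is the case $\alpha=1$ of the following statement.

**Theorem 1.2.** *Let $0<\alpha\le1$. Then*
$$\lim_{n\to\infty}\frac n{\log n}\,\sup_{f\in\mathcal B_\alpha}|\gamma_n(f)|=C_\alpha .$$
*Moreover, there is a single $f\in\mathcal B_\alpha$, satisfying (1.3) with $g=k$ and $\psi=0$, such that*
$$\limsup_{n\to\infty}\frac{n|\gamma_n(f)|}{\log n}=C_\alpha. \tag{1.5}$$
*In fact, Eq. (1.5) holds for a residual set of the functions with $g=k$ and $\psi=0$.*

The main point is the upper bound. As in Ref. [2], $n\gamma_n$ splits into two terms. The first is linear in the positive quantity (1.3), and is responsible for the constant $C_\alpha$. The second is quadratic in $f'/f$, and is controlled by the Dirichlet integral of $\log f$ in the layer $1-|z|\asymp1/n$. The area bound for that integral is also of order $\log n$, which is the source of the gap in (1.2).

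We distinguish two regimes. Where $f'/f$ is small compared with $n$, the quadratic term cancels by oscillation. Where it is not small, the Schwarz–Pick lemma forces the angle $\alpha\arg(f/g)+\psi$ to approach $\pm\pi$ further inside the disk, and this slows the growth of $|f|$. With a suitable weight, the gain from the quadratic term is smaller than the loss from the slower growth.

**Remark 1.3.** The splitting just described, an area formula for its second term, and the use of odd test functions of $\arg(f/g)$ appear in Ref. [2], where the first term is estimated sharply on $\mathcal K_0$. Our lower bound adapts the construction given there. The new ingredients are Proposition 2.3, which allows non-concave test functions, and the two-regime argument of Sections 3 and 4.

### 1.3. Synopsis

Section 2 proves a length–area estimate for weighted means of $f'/f$. Section 3 introduces the two regimes and bounds $n|\gamma_n|$ by an integral over the boundary layer. Section 4 compares that integral with one of the means of Section 2, which gives the upper bound. Section 5 constructs extremal functions and completes the proofs.

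## 2. Weighted means of the logarithmic derivative

From now on $0<\alpha\le1$, and $f,g,\psi$ satisfy (1.3). Put
$$\Phi:=e^{i\psi}(f/g)^\alpha,\qquad p:=\Phi\,\frac{zf'}f,\qquad \varphi:=\arg\Phi,\qquad\beta:=|\varphi|,$$
where $\varphi$ is the continuous branch with $\varphi(0)=\psi$. Thus $\operatorname{Re}p>0$.

By the growth theorem, $f$ maps $r_1<|z|<r_2$ injectively into $r_1/4<|w|<(1-r_2)^{-2}$. Hence
$$\iint_{r_1<|z|<r_2}\Big|\frac{f'}f\Big|^2dA\le2\pi\log\frac4{r_1(1-r_2)^2}. \tag{2.1}$$

**Lemma 2.1.** *One has $\beta<\pi$ in $\mathbb D$.*

*Proof.* Otherwise take $z_0$ of least modulus with $\beta(z_0)=\pi$. The angular derivative of $\varphi$ vanishes at $z_0$, so $\operatorname{Re}(zf'/f)=\operatorname{Re}(zg'/g)>0$ there. Since $\Phi(z_0)<0$, we get $\operatorname{Re}p(z_0)<0$, a contradiction. ∎

**Definition 2.2.** A *profile* is an odd, continuous, piecewise $C^1$ function $\chi$ on $[-\pi,\pi]$. We set
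$$J_\chi(r):=\alpha\int_0^{2\pi}\chi\big(\varphi(re^{i\theta})\big)\,\partial_\theta\log|f(re^{i\theta})|\,d\theta,$$
$$\kappa(\chi):=\max_{-\pi\le t\le s\le\pi}\big(\chi(s)-\chi(t)\big)\Big(1-\frac{s-t}{2\pi\alpha}\Big).$$

**Proposition 2.3.** *If $\chi$ is a nondecreasing profile, then for $1/2\le r<1$,*
$$J_\chi(r)\le2\alpha\,\kappa(\chi)\log\frac1{1-r}+C(\chi)\sqrt{\log\frac1{1-r}},$$
*where $C(\chi)$ does not depend on $f,g,\psi$.*

*Proof.* We use the length–area method of Ahlfors [1]. Let $\Omega=f(r\mathbb D)$. We may assume that $|f|$ is not constant on $|z|=r$. For all but finitely many $\xi$, the circle $|w|=e^\xi$ either misses the analytic curve $\partial\Omega$ or meets it transversally in finitely many points. Each such point is the endpoint of exactly one crosscut $c$ of $\Omega$ lying on the circle.

*(i) Decomposition into crosscuts.* Let $\Theta_c$ be the angular length of $c$, and $\Omega_c$ the component of $\Omega\setminus c$ not containing $0$. It is bounded by $c$ and an arc $f(re^{i\theta})$, $\theta_1\le\theta\le\theta_2$. Let $\Gamma_c\in(0,2\pi)$ be the increment of $\arg g$ on this arc, and $\varphi_1,\varphi_2$ the values of $\varphi$ at its ends. We change variables to $\xi=\log|f|$ in $J_\chi/\alpha$, and group the two endpoints of each crosscut.

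- If $\Omega_c$ adjoins $c$ from outside the circle, then $|f|$ increases at $\theta_1$ and decreases at $\theta_2$, and $\arg f$ increases by $\Theta_c$ along the arc. The contribution of $c$ is $\chi(\varphi_1)-\chi(\varphi_2)$, where $\varphi_1-\varphi_2=\alpha(\Gamma_c-\Theta_c)$.
- If $\Omega_c$ adjoins $c$ from inside, the contribution is $\chi(\varphi_2)-\chi(\varphi_1)$. It is nonpositive, because $\varphi_2-\varphi_1=-\alpha(\Theta_c+\Gamma_c)$.

Let $\omega(v)$ be the largest increment of $\chi$ over intervals of length at most $v$, with $\omega(v)=0$ for $v\le0$. This function has Lipschitz constant at most $\operatorname{Lip}\chi$, and
$$J_\chi(r)\le\alpha\int\sum_c\omega\big(\alpha(\Gamma_c-\Theta_c)\big)\,d\xi. \tag{2.2}$$

By the Herglotz formula, $g'/g=\int(k_\zeta'/k_\zeta)\,d\mu(\zeta)$, where $k_\zeta(z)=z/(1-\bar\zeta z)^2$ and $\mu$ is a probability measure on the unit circle. Thus $\Gamma_c=\int\Gamma_c(\zeta)\,d\mu$, where $\Gamma_c(\zeta)\in(0,2\pi)$ is the increment of $\arg k_\zeta$. Put
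$$\Gamma_c':=\frac1{2\pi}\int\Gamma_c(\zeta)^2\,d\mu(\zeta)\le\Gamma_c .$$
If $\Gamma'_c>\Theta_c$, then $1-(\Gamma'_c-\Theta_c)/2\pi\ge\Theta_c/\Gamma'_c$. The definition of $\kappa$ therefore gives, in all cases,
$$\omega\big(\alpha(\Gamma_c-\Theta_c)\big)\le\kappa(\chi)\frac{\Gamma_c'}{\Theta_c}+(\operatorname{Lip}\chi)(\Gamma_c-\Gamma_c'). \tag{2.3}$$

*(ii) Main term.* The function $F_\zeta=\log k_\zeta\circ f^{-1}$ is single-valued on $\overline{\Omega_c}$. By Cauchy–Schwarz,
$$\frac{\Gamma_c(\zeta)^2}{\Theta_c}\le\int_c|wF_\zeta'(w)|^2\,|d\arg w|.$$
All crosscuts lie in $|w|\ge1/8$, so their preimages lie in $|z|\ge1/10$. Consequently,
$$\int\sum_c\frac{\Gamma'_c}{\Theta_c}\,d\xi\le\frac1{2\pi}\iint_{1/10<|z|<r}\Big|\frac{k'}k\Big|^2dA\le2\log\frac1{1-r}+\log 10. \tag{2.4}$$

*(iii) Error term.* Let $T_\zeta(\theta)\in[0,\pi]$ be the modulus of the principal argument of $-k_\zeta(re^{i\theta})$. Then
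$$\Gamma_c(\zeta)\Big(1-\frac{\Gamma_c(\zeta)}{2\pi}\Big)\le\operatorname{dist}(\Gamma_c(\zeta),2\pi\mathbb Z)\le T_\zeta(\theta_1)+T_\zeta(\theta_2).$$
From $-1/k(re^{i\theta})=2-(r+r^{-1})\cos\theta+i(r^{-1}-r)\sin\theta$ we get $T_1(\theta)\le C\min\{1,(1-r)/|\theta|\}$ for $|\theta|\le\pi$. Hence $\int T_\zeta^2\,d\theta\le C(1-r)$. Since integral means increase with the radius, Eq. (2.1) also gives
$$(1-r)\int_0^{2\pi}\Big|\frac{zf'}f\Big|^2d\theta\le C\log\frac1{1-r}.$$
Undoing the change of variables, we obtain
$$\int\sum_c(\Gamma_c-\Gamma_c')\,d\xi\le\sup_\zeta\int_0^{2\pi} T_\zeta\Big|\frac{zf'}f\Big|\,d\theta\le C\sqrt{\log\frac1{1-r}}.$$
Together with Eqs. (2.2)–(2.4), this proves the proposition. ∎

## 3. The boundary layer

### 3.1. Two weights

A *weight* is a nonnegative Lipschitz function $m$ with compact support in $(0,\infty)$ such that $2\int me^{-y}\,dy=1$. We associate with it $w:=m+m'$, so that $\int we^{-y}\,dy=1$. Set
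$$A:=2.26 .$$

**Lemma 3.1.** *For every $\tau\in(0,1)$ there are weights $m_0,m_1$ such that*
$$I_0:=\int|w_0|\,dy\le1+\tau,\qquad\int\max_{0\le B\le\pi}\big(|w_1|\sin B-m_1'B\big)\,dy<A .$$

*Proof.* Let $c_\epsilon$ be the piecewise linear cutoff that rises from $0$ to $1$ on $[\epsilon,2\epsilon]$ and falls back to $0$ on $[1/\epsilon,1/\epsilon+1]$. For $m_0$, normalize $c_\epsilon e^{-y}$. Then $w_0=(1+o(1))c_\epsilon'e^{-y}$, so $I_0\to1$ as $\epsilon\to0$.

Since $\int m_1'=0$, the substitution $B=\pi-\vartheta$ turns the second integral into
$$\int\max_{0\le\vartheta\le\pi}\big(|w_1|\sin\vartheta+m_1'\vartheta\big)\,dy. \tag{3.1}$$
Let $m$ be the following continuous function.

| Interval | $m(y)$ | Integrand of (3.1), divided by $m$ |
|---|---|---|
| $[0,\,0.1]$ | $e^{y-0.1}$ | $\max(2\sin\vartheta+\vartheta)=\sqrt3+2\pi/3$ |
| $[0.1,\,0.3]$ | $1$ | $\max\sin\vartheta=1$ |
| $[0.3,\,0.75]$ | $e^{-(y-0.3)/3}$ | $\frac13\max(2\sin\vartheta-\vartheta)=\frac13(\sqrt3-\pi/3)$ |
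| $[0.75,\,\infty)$ | $e^{-0.15-(y-0.75)/2}$ | $\frac12\max(\sin\vartheta-\vartheta)=0$ |

Consider $c_\epsilon m$ and let $\epsilon\to0$. Since $\max(\sin\vartheta+\vartheta)=\pi$, the initial rise contributes $\pi m(0)+o(1)$ to (3.1). The final cutoff contributes $o(1)$. The integral thus tends to
$$\pi e^{-0.1}+\Big(\sqrt3+\frac{2\pi}3\Big)(1-e^{-0.1})+0.2+\Big(\sqrt3-\frac\pi3\Big)(1-e^{-0.15})=3.5021\ldots,$$
whereas $2\int c_\epsilon me^{-y}\,dy$ tends to
$$2.2\,e^{-0.1}-\tfrac12e^{-0.3}-\tfrac16e^{-0.9}=1.5524\ldots.$$
As $3.503/1.552<2.26$, we may take for $m_1$ the normalization of $c_\epsilon m$ with $\epsilon$ small. ∎

### 3.2. A priori estimates

Fix $\tau$ and the two weights. Choose $0<y_0<1<y_1$ so that both weights are supported in $(y_0,y_1)$. Fix also $\delta\in(0,1/10)$. A number $y_2>y_1$, depending only on these data, will be chosen in Section 4. We put $\ell:=\log n$ and take $n$ large.

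*In Sections 3 and 4, $C$ depends only on $\alpha$ and the weights, while $O(\cdot)$ may also depend on $\delta$. Neither depends on $f,g,\psi$ or $n$.*

Write $z=e^{iZ/n}$ with $Z=x+iy$, $x\in\mathbb R/2\pi n\mathbb Z$ and $y>0$. Primes on holomorphic functions now denote $d/dZ$, and double integrals are taken with respect to $dx\,dy$. We write $J_\chi[y]$ for $J_\chi(e^{-y/n})$, and $\Sigma$ for the layer $y_0<y<y_1$. Define
$$a:=\alpha(\log f)',\qquad b:=\alpha(\log g)',\qquad P:=\Phi a=\frac{i\alpha p}n,\qquad\sigma:=\frac{\operatorname{Im}P}{|\Phi|}=\operatorname{Im}(e^{i\varphi}a).$$
Then $(\log\Phi)'=a-b$ and $0<\sigma\le|a|$. Since $g$ is starlike, $\operatorname{Im}b>0$ and $\int\operatorname{Im}b\,dx=2\pi\alpha$.

The function $P$ maps the upper half-plane into itself. The Schwarz–Pick lemma gives
$$\Big|\frac{P'}P\Big|\le\frac\sigma{y|a|},\qquad\text{hence}\qquad|a'|\le\frac\sigma y+|a|^2+|a||b|. \tag{3.2}$$

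Put $R:=|a||b|+|b|^2+\operatorname{Im}b$. Because $|j\gamma_j(g)|\le1$, Parseval's formula gives $\int|b|^2dx=O(1)$ for $y\ge y_0$. By Eq. (2.1) and Cauchy–Schwarz,
$$\iint_{y_0<y<y_2}|a|^2\le4\pi\ell+O(1),\qquad\iint_{y_0<y<y_2}R=O(\sqrt\ell). \tag{3.3}$$

For any profile $\chi$ we have
$$\chi(\varphi)\operatorname{Re}a=\frac{\chi(\varphi)}{\sin\varphi}\,\sigma-\chi(\varphi)\cot\varphi\,(\varphi_x+\operatorname{Im}b),$$
where the quotients are extended by continuity at $\varphi=0$. By Lemma 2.1, the term containing $\varphi_x$ is the derivative of a periodic function. If $\chi\ge0$ on $[0,\pi]$, then $\chi(\beta)\cot\beta\le\operatorname{Lip}\chi$, and so
$$J_\chi[y]=\int\chi(\beta)\Big(\frac\sigma{\sin\beta}-\cot\beta\,\operatorname{Im}b\Big)dx\ \ge\ \int\frac{\chi(\beta)}{\sin\beta}\,\sigma\,dx-2\pi\operatorname{Lip}\chi. \tag{3.4}$$

**Lemma 3.2.** *Let $\Sigma_\delta$ be the part of $\Sigma$ where $\beta<2\delta$ or $\beta>\pi-2\delta$. Then*
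$$\iint_\Sigma(\sigma+|a|^2)\le C\ell,\qquad\iint_{\Sigma_\delta}(\sigma+|a|^2)\le C\delta\ell+O(\sqrt\ell).$$

*Proof.* The first bound follows from Eq. (2.1), together with Eq. (3.4) and Proposition 2.3 for $\chi(\varphi)=\varphi$.

For the second, let $\chi$ be the profile whose derivative is $1$ where $\beta<2\delta$ or $\beta>\pi-2\delta$, and $0$ elsewhere. Then $\kappa(\chi)\le8\delta$, so that
$$-2\pi\le J_\chi[y]\le16\delta\ell+O(\sqrt\ell),\qquad y_0\le y\le y_1 .$$
On $\Sigma_\delta$ we have $\chi(\beta)\ge\sin\beta$, and Eq. (3.4) bounds the integral of $\sigma$. Green's formula and the Cauchy–Riemann equations give
$$J_\chi[y_1]-J_\chi[y_0]=\iint_\Sigma\chi'(\varphi)\operatorname{Re}\big((a-b)\bar a\big).$$
By Eq. (3.3), this bounds the integral of $|a|^2$. ∎

### 3.3. Smooth and rough regimes

Define the locally Lipschitz functions
$$X:=\frac{\max(y,y_1)\,|a|}{\max(\sin\beta,\sin\delta)},\qquad\lambda:=\min\Big\{1,\ \Big(1+\delta^2\log\frac X{\delta^2}\Big)^+\Big\}.$$
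The regime is *smooth* where $\lambda=0$ and *rough* where $\lambda=1$. With $\varepsilon:=\delta^2e^{-1/\delta^2}\sin\delta$, we have
$$\lambda<1\ \Rightarrow\ |a|<\delta^2,\qquad\qquad\lambda>0\ \Rightarrow\ |a|>\frac\varepsilon{\max(y,y_1)}. \tag{3.5}$$
On $\Sigma$, Eq. (3.2) gives $|a||\nabla\lambda|\le C\delta(\sigma+|a|^2+|a||b|)$. Therefore
$$\iint_\Sigma|a||\nabla\lambda|\le C\delta\ell+O(\sqrt\ell). \tag{3.6}$$

**Proposition 3.3.** *Let*
$$\mathcal F:=(1-\lambda)|w_0|\,\sigma+\lambda\big(|w_1|\,\sigma+m_1|a|^2\big).$$
*Then*
$$2\pi\alpha\, n|\gamma_n|\le\iint_\Sigma\mathcal F+C\delta\ell+O(\sqrt\ell).$$

*Proof.* In this proof, $\simeq$ denotes equality up to an error of modulus at most $C\delta\ell+O(\sqrt\ell)$. Put
$$E:=e^{-ix},\qquad M:=(1-\lambda)m_0+\lambda m_1,\qquad W:=(1-\lambda)w_0+\lambda w_1 .$$
By Eq. (1.1), $\int Ea\,dx=4\pi i\alpha n\gamma_ne^{-y}$. Hence $4\pi i\alpha n\gamma_n=\iint Ew_0a$.

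Let $N(y):=e^y\int_0^y(w_1-w_0)(v)e^{-v}\,dv$. This function is supported in $(y_0,y_1)$, and $N'-N=w_1-w_0$. The operator $\bar D:=\partial_y-i\partial_x$ annihilates $a$, and $\bar DE=-E$. Thus
$$0=\iint\bar D(E\lambda Na)=\iint E\big[\lambda(w_1-w_0)+N\bar D\lambda\big]a .$$
By Eq. (3.6),
$$4\pi i\alpha n\gamma_n\simeq\iint EWa. \tag{3.7}$$

Next put $\tilde a:=\bar P/\Phi$, so that $|\tilde a|=|a|$ and $|a-\tilde a|=2\sigma$. The operator $D:=\partial_y+i\partial_x$ annihilates $\bar P$, so $D\tilde a=-2i(a-b)\tilde a$, while $DE=E$. From $\iint D(EM\tilde a)=0$ we get
$$\iint E\big[W+(m_1-m_0)D\lambda\big]\tilde a=2i\iint EM(a-b)\tilde a .$$
Combining this with Eqs. (3.3), (3.6) and (3.7) yields
$$4\pi i\alpha n\gamma_n\simeq\iint EW(a-\tilde a)+2i\iint E\lambda m_1a\tilde a+2i\iint E(1-\lambda)m_0\,a\tilde a. \tag{3.8}$$
The first two terms have total modulus at most $2\iint\mathcal F$.

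In the last term, $|a|<\delta^2$ by Eq. (3.5). Replacing $a\tilde a$ by $a^2$ therefore costs at most $C\delta^2\iint_\Sigma\sigma$. An integration by parts in $x$ then gives
$$\Big|\iint E(1-\lambda)m_0a^2\Big|\le C\delta^2\iint_\Sigma\big(|a||\nabla\lambda|+|a'|\big).$$
By Eqs. (3.2), (3.6) and Lemma 3.2, the last term of (3.8) is $\simeq0$. ∎

## 4. The upper bound

Let $\chi_0$ and $\chi_*$ be the nondecreasing profiles given on $[0,\pi]$ by
$$\chi_0(\beta):=\sin\min(\beta,\pi/2),\qquad\chi_*(\beta):=\chi_0(\beta)+0.9\,(\beta-\pi+1.4)^+ .$$
Note that $\chi_*(\pi)=A$. The smooth regime will be accounted for by $\chi_0$, and the rough regime by the value of $\chi_*$ at $\pi$.

### 4.1. Transport along level lines

**Proposition 4.1.** *If $y_2$ is large enough in terms of $\delta$ and the weights, there is $Y\in[y_1,y_2]$ such that*
$$\iint_\Sigma\mathcal F\le(1+\tau)(1+2\delta)\,J_{\chi_*}[Y]+C\delta\ell+O(\sqrt\ell).$$

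*Proof.* Where $\varphi\ne0$, put
$$U:=\alpha\log|f|+\log\sin\beta,\qquad\{h\}:=\operatorname{sgn}\varphi\,(h_yU_x-h_xU_y).$$
For $\alpha=1$, $e^U$ is the distance from the origin to the line through $f$ with direction $e^{-i\psi}g$. The bracket is a derivative along the level lines of $U$. It obeys the product and chain rules, and $\{U\}=0$.

*(i) Three derivatives.* The Cauchy–Riemann equations give
$$U_x=\frac{\operatorname{Im}(e^{i\varphi}a)}{\sin\varphi}-\cot\varphi\,\operatorname{Im}b,\qquad U_y=\frac{\operatorname{Re}(e^{i\varphi}a)}{\sin\varphi}-\cot\varphi\,\operatorname{Re}b .$$
In particular $|\nabla U|\le(|a|+|b|)/\sin\beta$. On the set
$$G:=\{\delta\le\beta\le\pi-\delta,\ y_0\le y\le y_2\}$$
we obtain
$$\{y\}=\frac\sigma{\sin\beta}+O(R),\qquad\{\beta\}=\operatorname{Re}\big((a-b)\bar a\big)=|a|^2+O(R). \tag{4.1}$$

Moreover, $\log(|a|/\sin\beta)=\log|P|+\alpha\log|g|-U$. Eq. (3.2) thus gives
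$$\Big|\Big\{\log\frac{|a|}{\sin\beta}\Big\}\Big|\le\Big(\frac\sigma{y|a|}+|b|\Big)\frac{|a|+|b|}{\sin\beta}.$$
Where $\lambda>0$, Eq. (3.5) shows that $|b|=O(|a||b|)$. On that part of $G$ the right-hand side is therefore $\sigma/(y\sin\beta)+O(R)$. For $y>y_1$, its main term is exactly compensated by $\{\log y\}$, which comes from the factor $y$ in $X$. Hence, almost everywhere on $G$,
$$|\{\lambda\}|\le C\delta\sigma+O(R)\quad(y<y_1),\qquad\qquad\{\lambda\}\ge-O(R)\quad(y>y_1). \tag{4.2}$$

*(ii) A monotone quantity.* By Lemma 3.1 there is a bounded function $L(y)$, supported in $[y_0,y_1]$, such that
$$\int L\,dy=A,\qquad L\ge|w_1|\sin B-m_1'B\quad\text{for all }B\in[0,\pi].$$
Define
$$h_0:=\chi_0(\beta)\int_0^y|w_0|,\qquad h_1:=m_1(y)\,\beta+\int_0^yL .$$
As functions of $(y,\beta)$, they satisfy
$$\partial_yh_j\ge|w_j|\sin\beta,\qquad\partial_\beta h_0\ge0,\qquad\partial_\beta h_1=m_1. \tag{4.3}$$
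Both vanish at $y=y_0$. For $y\ge y_1$ they equal $I_0\chi_0(\beta)$ and $A$ respectively. So both take values in $[0,A]$, and $h_1\ge h_0$ for $y\ge y_1$.

Let $\rho_0(\beta)$ rise linearly from $0$ to $1$ on $[\delta,2\delta]$, and let $\rho_1(\beta)$ do so on $[\pi-2\delta,\pi-\delta]$. Both are extended by constants. Put
$$\rho:=\rho_0-\rho_1,\qquad\tilde h:=(1-\lambda)h_0+\lambda h_1,\qquad h:=\rho\tilde h+A\rho_1 .$$
Then $h=0$ for $\beta\le\delta$, $h=A$ for $\beta\ge\pi-\delta$, and
$$\{h\}=\big(\rho_0'\tilde h+\rho_1'(A-\tilde h)\big)\{\beta\}+\rho\big[(1-\lambda)\{h_0\}+\lambda\{h_1\}+(h_1-h_0)\{\lambda\}\big].$$
The coefficient of $\{\beta\}$ is nonnegative. Eqs. (4.1)–(4.3) therefore give
$$\{h\}\ge\rho\,\mathcal F-C\delta\sigma\mathbf 1_\Sigma-O(R),\qquad y_0<y<y_2. \tag{4.4}$$

Set
$$\mathcal J(y):=\int\operatorname{sgn}\varphi\;h\,U_x\,dx=\int h\Big(\frac\sigma{\sin\beta}-\cot\beta\,\operatorname{Im}b\Big)dx .$$
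The function $U$ is smooth near the support of $h$, so $\mathcal J'(y)=\int\{h\}\,dx$. At $y=y_0$ we have $h=A\rho_1$, which is supported where $\cot\beta<0$. Hence $\mathcal J(y_0)\ge0$.

We now integrate (4.4), using Eq. (3.3) for $R$ and Lemma 3.2 for $(1-\rho)\mathcal F$ and $\sigma$. For every $Y\in[y_1,y_2]$ this gives
$$\iint_\Sigma\mathcal F\le\mathcal J(Y)+C\delta\ell+O(\sqrt\ell). \tag{4.5}$$

*(iii) Choice of the circle.* At height $Y\ge y_1$,
$$h=\chi(\beta)+\lambda\rho\,(A-I_0\chi_0),\qquad\chi:=I_0\rho\chi_0+A\rho_1 .$$
We have $\chi\le(1+\tau)(1+2\delta)\chi_*$ on $[0,\pi]$. This is clear for $\beta\le\pi-2\delta$. For larger $\beta$ it follows from $\chi\le A$ and $\chi_*\ge A-1.8\delta$. Applying Eq. (3.4) to the difference of the two profiles, we get
$$\mathcal J(Y)\le(1+\tau)(1+2\delta)J_{\chi_*}[Y]+\frac A{\sin\delta}\int_{y=Y}\lambda\sigma\,dx+O(1). \tag{4.6}$$

For $y\ge y_1$, Eq. (3.5) gives $\lambda\sigma\le y|a|^2/\varepsilon$. By Eq. (3.3),
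$$\int_{y_1}^{y_2}\Big(\int\lambda\sigma\,dx\Big)\frac{dy}y\le\frac{4\pi\ell}\varepsilon+O(1).$$
Take $\log(y_2/y_1)\ge4\pi A/(\varepsilon\delta\sin\delta)$. Then, for some $Y\in[y_1,y_2]$, the second term on the right of (4.6) is at most $\delta\ell+O(1)$. Together with (4.5), this proves the proposition. ∎

### 4.2. Comparison of the two regimes

It remains to check that raising the profile to $A$ near $\pm\pi$ does not increase the constant in Proposition 2.3.

**Lemma 4.2.** *For $0<\alpha\le1$, one has $\kappa(\chi_*)\le\pi C_\alpha$.*

*Proof.* Let $-\pi\le t<s\le\pi$, and put $v:=s-t$ and $\Delta:=\chi_*(s)-\chi_*(t)$. By symmetry we may assume $s\ge|t|$. We may also assume $v<2\pi\alpha$. If
$$\Delta\le2\chi_0(v/2), \tag{4.7}$$
then $\Delta\,(1-v/(2\pi\alpha))\le\pi C_\alpha$ by Eq. (1.4).

Inequality (4.7) holds when $s\le\pi-1.4$, since $\chi_0'$ is even and nonincreasing on $[0,\pi]$. Suppose then that $s>\pi-1.4$, so that $\chi_*(s)=2.26-0.9(\pi-s)$. We use $\sin t\ge2t/\pi$ on $[0,\pi/2]$, and $2\sin0.7>1.26$.

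- If $v\le1.4$, then $t>0$ and $\Delta\le0.9v$, so (4.7) holds.
- If $v>1.4$ and $t\ge\pi/2$, then $\Delta\le1.26$, so (4.7) holds.
- If $v>1.4$ and $0\le t<\pi/2$, then $\Delta\le0.26+2v/\pi$.
- If $t<0$, then $v>1.4$ and $\chi_*(|t|)\le0.9|t|+0.03$, because $\sqrt{0.19}-0.9\arccos0.9=0.02996\ldots$. Hence $\Delta\le0.9v+2.29-0.9\pi\le0.9v-0.537$.

In the last two cases, both linear bounds lie below $2\sin(v/2)$ at $v=1.4$ and at $v=2.3$. By concavity, (4.7) holds for $v\le2.3$.

For $v>2.3$, maximizing the two quadratics gives
$$\Delta\Big(1-\frac v{2\pi}\Big)\le\max\Big\{\frac{4.26^2}{16},\ \frac{(1.8\pi-0.537)^2}{7.2\pi}\Big\}=1.15796\ldots .$$
This is less than $2(1-1.11/\pi)\sin1.11=1.15845\ldots$. Since $\alpha\le1$, the ratio $(1-v/(2\pi\alpha))/(1-v/(2\pi))$ is nonincreasing in $v$, so it is at most its value at $v=2.22$. Therefore
$$\Delta\Big(1-\frac v{2\pi\alpha}\Big)\le2\Big(1-\frac{1.11}{\pi\alpha}\Big)\sin1.11\le\pi C_\alpha. \qquad ∎$$

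**Corollary 4.3.** *For $0<\alpha\le1$,*
$$\limsup_{n\to\infty}\frac n{\log n}\sup_{f\in\mathcal B_\alpha}|\gamma_n(f)|\le C_\alpha .$$

*Proof.* Propositions 3.3, 4.1 and 2.3, together with Lemma 4.2, give
$$n|\gamma_n|\le(1+\tau)(1+2\delta)C_\alpha\ell+C\delta\ell+O(\sqrt\ell),$$
uniformly on $\mathcal B_\alpha$. Let $n\to\infty$, then $\delta\to0$, and finally $\tau\to0$. ∎

## 5. Extremal functions

### 5.1. Displaced Herglotz measures

We return to the variable $z$. For a probability measure $\nu$ on the circle, put
$$p_\nu(z):=\int\frac{1+ze^{-i\theta}}{1-ze^{-i\theta}}\,d\nu(\theta),\qquad\Phi_\nu(z):=\alpha(1-z)^{2\alpha}\int_0^1\frac{v^{\alpha-1}p_\nu(vz)}{(1-vz)^{2\alpha}}\,dv. \tag{5.1}$$
By Bazilevič's theorem [3], the function
$$f_\nu:=\Big(\alpha\int_0^zk(\zeta)^\alpha p_\nu(\zeta)\,\frac{d\zeta}\zeta\Big)^{1/\alpha}=k\,\Phi_\nu^{1/\alpha}$$
belongs to $\mathcal S$. It satisfies
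$$\frac{zf_\nu'}{f_\nu}=\frac{p_\nu}{\Phi_\nu},\qquad z\Phi_\nu'+\alpha\frac{1+z}{1-z}\Phi_\nu=\alpha p_\nu. \tag{5.2}$$
The $f_\nu$ are exactly the functions satisfying (1.3) with $g=k$ and $\psi=0$.

Let $B$ be a maximizer in Eq. (1.4), and put $s:=1-2B/\pi$. Since $0<B<\min(\pi/2,\pi\alpha)$, we have $0<s<1$ and $2\alpha+s>1$. Let $\mathcal M$ be the set of measures $\mu$ with
$$p_\mu=(1-\eta)\,p_0+\eta\,(1-z)^{-s},$$
where $0<\eta\le1$ and $p_0$ is a polynomial with positive real part in $\mathbb D$ and $p_0(0)=1$. Fejér means show that $\mathcal M$ is weakly dense in the probability measures.

The next proposition follows the method of Ref. [2, Theorem 1.1], which treats $\alpha=\eta=1$.

**Proposition 5.1.** *Let $\mu\in\mathcal M$. Let $\nu_n$ be obtained from $\mu$ by moving each $\theta\in(-\pi,\pi]$ to the nearest $\theta'$ with $n\theta'\equiv B\operatorname{sgn}\theta\pmod{2\pi}$. Then $\nu_n\to\mu$ weakly, and*
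$$n\gamma_n(f_{\nu_n})=(C_\alpha+o(1))\log n .$$

*Proof.* Write $\nu=\nu_n$. Constants may now depend on $\mu$ and $\alpha$. Weak convergence follows from $|\theta'-\theta|\le\pi/n$.

The function $q:=1/\Phi_\mu$ is holomorphic and nonzero on $\overline{\mathbb D}\setminus\{1\}$, by Eq. (5.1) and $|f_\mu(z)|\ge|z|/4$. Integrating $k^\alpha p_\mu/z\sim\eta(1-z)^{-2\alpha-s}$ gives
$$q(z)\sim\frac{2\alpha+s-1}{\alpha\eta}\,(1-z)^{s-1}\qquad(z\to1,\ z\in\overline{\mathbb D}). \tag{5.3}$$
By Eq. (5.2), $|q^{(j)}(z)|\le C|1-z|^{s-1-j}$ for $j\le2$.

*(i) Linearization.* For $|z|\le1-1/n$, the mean value theorem applied to the Herglotz kernel gives
$$|p_\nu(z)-p_\mu(z)|\le\frac Cn\int\frac{d\mu(\theta)}{|1-ze^{-i\theta}|^2}\le\frac{C|1-z|^{-s}}{n(1-|z|)} .$$
We insert this in Eq. (5.1) and use $|1-vz|\asymp|1-z|+1-v$. On $|z|=1-1/n$ we obtain
$$|p_\nu(z)|\le C|1-z|^{-s},\qquad|q(z)\Phi_\nu(z)-1|\le C\,\frac{\log(2n|1-z|)}{n|1-z|}. \tag{5.4}$$
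On this circle $|p_\nu/\Phi_\nu|\le C/|1-z|$. Indeed, this follows from (5.4) when $n|1-z|$ is large, and from the distortion bound $|zf_\nu'/f_\nu|\le2n$ otherwise. Hence $p_\nu/\Phi_\nu-qp_\nu$ has bounded $L^1$ norm on the circle.

Write $q=\sum q_jz^j$ and $Q_n(\theta)=\sum_{j\le n}q_je^{ij\theta}$. By Cauchy's formula,
$$2n\gamma_n(f_\nu)=[z^n](qp_\nu)+O(1)=2\int Q_n(\theta)e^{-in\theta}\,d\nu(\theta)-q_n+O(1). \tag{5.5}$$

*(ii) Evaluation.* Both $q'$ and $((1-z)q)''$ are $O(|1-z|^{s-2})$. Cauchy's formula on $|z|=1-1/j$ therefore gives $q_j=O(j^{-s})$ and $q_j-q_{j-1}=O(j^{-1-s})$. It follows, using summation by parts for the second estimate, that
$$|Q_n(\theta)|\le Cn^{1-s},\qquad|Q_n(\theta)-q(e^{i\theta})|\le\frac{Cn^{-s}}{|1-e^{i\theta}|}.$$
The density of $\mu$ is $O(|\theta|^{-s})$, and it is asymptotic to $\frac\eta{2\pi}|\theta|^{-s}\sin B$ as $\theta\to0$. So Eq. (5.5) becomes
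$$n\gamma_n(f_\nu)=\int_{2\pi/n<|\theta|\le\pi}q(e^{i\theta'})\,e^{-iB\operatorname{sgn}\theta}\,d\mu(\theta)+O(1).$$
With respect to $d\theta$, the integrand is $O(1/|\theta|)$. By Eq. (5.3), the argument of $q(e^{i\theta})$ tends to $\pm B$ as $\theta\to0^\pm$. Thus, as $\theta\to0$ with $n|\theta|\to\infty$, the integrand is asymptotic to
$$\frac{(2\alpha+s-1)\sin B}{2\pi\alpha|\theta|}=\frac{C_\alpha}{2|\theta|}.$$
Integration gives the result. ∎

### 5.2. Proof of Theorems 1.1 and 1.2

Corollary 4.3 and Proposition 5.1 give the limit in Theorem 1.2. For $\alpha=1$ the functions $f_\nu$ belong to $\mathcal K_0\subset\mathcal K=\mathcal B_1$, and Theorem 1.1 follows.

The probability measures on the circle form a compact metrizable space in the weak topology, and each map $\nu\mapsto\gamma_n(f_\nu)$ is continuous. For $j\ge2$, the set
$$\mathcal O_j:=\big\{\nu:\ n|\gamma_n(f_\nu)|>(C_\alpha-1/j)\log n\ \text{ for some }n\ge j\big\}$$
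is therefore open. By Proposition 5.1 its closure contains $\mathcal M$, so it is dense. By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set. For $\nu$ in this set the upper limit in (1.5) is at least $C_\alpha$, and Corollary 4.3 gives equality. ∎

**Remark 5.2.** We make no claim for $\alpha>1$. Lemma 4.2 fails for large $\alpha$, since $\kappa(\chi_*)\to2A$ while $\pi C_\alpha\to2$. It would be interesting to know whether the rough regime determines the sharp constant beyond some critical value of $\alpha$.
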